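\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof that Digraphs with Height Functions\\ Are Not Avoidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph $F$ is called avoidable if, for each $k$, a large enough minimum
out-degree guarantees an $F$-free subdigraph of minimum out-degree at least
$k$. Lei, Wang, Xu, and Yang recently showed that $F$ is not avoidable if it
has a height function, that is, an integer labeling of its vertices that goes
up by one along each arc. We give a short, self-contained proof of their
theorem by a single induction on the height. For fixed out-degree, the host
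digraphs we obtain have order exponential in the height, rather than quadruply
exponential, and we show that exponential growth is necessary.
\end{abstract}

\section{Introduction}

In 1983, Thomassen~\cite{T} conjectured that, for all $k$ and $g$, a graph of
sufficiently large average degree must have a subgraph whose average degree is
at least $k$ and whose girth is at least $g$. K\"uhn and Osthus~\cite{KO}
settled the case $g=6$.

A directed version of the problem was proposed by Christoph, Janzer, Petrova,
and Steiner~\cite{CJPS}. They call a digraph $F$ \emph{avoidable} if to each
positive integer $k$ there corresponds an integer $r_F(k)$ with the following
property: any digraph of minimum out-degree at least $r_F(k)$ has an $F$-free
subdigraph of minimum out-degree at least $k$. Directed cycles are avoidable by
a theorem of Dellamonica, Koubek, Martin, and R\"odl~\cite{DKMR}, and so is
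every orientation of $C_3$ or $C_5$~\cite{CJPS}. On the other hand, oriented
forests are not avoidable, nor are complete bipartite graphs with all arcs
directed from one part to the other~\cite{CJPS}.

Each of these negative examples has a \emph{height function}, meaning an
integer-valued function $h$ on its vertices with $h(v)-h(u)=1$ whenever $u\to v$
is an arc. Question~6.2 of~\cite{CJPS} asks whether this alone rules out
avoidability. Lei, Wang, Xu, and Yang proved that it does, in the following
strong form.

\begin{theorem}[{Lei, Wang, Xu, and Yang~\cite[Theorem~1.1]{LWXY}}]
\label{thm:main}
Let $F$ be a digraph with a height function. Then there is an integer $k\ge2$
with the following property. For each integer $r\ge k$, some oriented graph $D$
has all out-degrees equal to $r$ and has no $F$-free subdigraph of minimum
out-degree at least $k$. In particular, $F$ is not avoidable.
\end{theorem}

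The purpose of this note is to give a simpler proof. As in~\cite{LWXY}, it
suffices to treat the digraph $J_{k,t}$ obtained from a directed path with $t$
arcs by blowing up each vertex into a class of $k$ vertices. The proof
in~\cite{LWXY} finds all the classes at once. It builds a layered digraph from
iterated families of $r$-subsets, encodes subdigraphs by profiles on all of its
layers, finds a chain of $r$-sets through the layers for each small set of
profiles, and attaches a recursive family of trees. We instead add one class at
a time. The inductive step examines only the arcs of one complete bipartite
digraph, whose size depends on $r$ alone, and one minimal choice tells us where
to apply the induction hypothesis. The layered digraph, the global profiles,
and the chains are no longer needed, and the trees reduce to one vertex for
each subset of a fixed set.

Two ideas in the inductive step are taken from~\cite{LWXY}. One is to apply the
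pigeonhole principle to fewer than $r$ functions simultaneously. The other is
to shorten a list of candidates by offering $r$ different deletions, at most
one of which loses the correct candidate; this resembles the near-unanimity
interpolation of Baker and Pixley~\cite{BP}. Growing an acyclic digraph by a
new set of sinks at each step, and finally joining the sinks back to the top,
follows the treatment of oriented forests in~\cite[Section~3]{CJPS}. Our
contribution is the one-class step, which makes this kind of induction work for
$J_{k,t}$. No result from these papers is used in the proof.

The simpler construction is also much smaller. Let $n(r,k,t)$ be the least
order of a digraph $D$ as in Theorem~\ref{thm:main} for $F=J_{k,t}$ and the
given $k$ and $r$. For fixed $r>k$, the upper bound coming from~\cite{LWXY} is
quadruply exponential in $t$. The correct growth is exponential.

\begin{theorem}\label{thm:order}
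For each $r\ge2$ there is a constant $C_r$ such that, whenever $2\le k\le r$
and $t\ge1$,
\[
\binom rk^{(k-1)(t-1)}\le n(r,k,t)\le C_r^{\,t}.
\]
\end{theorem}

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:main} contains the
whole proof of Theorem~\ref{thm:main}, and Section~\ref{sec:order} proves
Theorem~\ref{thm:order}.

\section{Notation and preliminaries}\label{sec:notation}

All digraphs are finite and have neither loops nor parallel arcs. An
\emph{oriented graph} is a digraph with no directed cycle of length two, and a
digraph is \emph{acyclic} if it has no directed cycle at all. We use $V(D)$ for
the vertex set of $D$, and $N_D^+(v)$ and $d_D^+(v)$ for the out-neighborhood
and out-degree of a vertex $v$. Subdigraphs and copies need not be induced. A
digraph whose minimum out-degree is mentioned is understood to be nonempty. If
that minimum is positive, then following out-arcs until a vertex repeats
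produces a directed cycle.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For $k\ge2$ and $t\ge0$, write $A_0,\ldots,A_t$ for the classes of $J_{k,t}$.
Thus these are disjoint $k$-sets, and the arcs are the pairs $u\to v$ with
$u\in A_i$ and $v\in A_{i+1}$ for some $i<t$. We call $A_t$ the \emph{last
class}. The theorem will follow from an acyclic statement.

\begin{lemma}\label{lem:main}
Let $r\ge k\ge2$ and $t\ge0$. There is an acyclic digraph $G_t$ with two
$r$-sets of vertices, the \emph{entrance} $R$ and the \emph{exit} $S$, such
that the vertices of $S$ have out-degree $0$, all other vertices have
out-degree $r$, and the following holds. If a subdigraph $H\subseteq G_t$
satisfies
\begin{equation}\label{eq:hyp}
|V(H)\cap R|\ge k
\qquad\text{and}\qquad
d_H^+(v)\ge k\quad\text{for all }v\in V(H)\setminus S,
\end{equation}
then $H$ contains a copy of $J_{k,t}$ whose last class lies in $S$.
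\end{lemma}

\subsection{The recursive construction}

Let $G_0$ consist of $r$ isolated vertices, which form both its entrance and
its exit.

Given $G_t$, we build $G_{t+1}$ as follows. Start with disjoint sets $X$ and
$S$, where $|X|=r2^{r^2}$ and $|S|=r$, and all arcs from $X$ to $S$. Let
$\Omega$ be the set of all maps from $X$ to the power set of $S$. For every
$U\subseteq\Omega$, add a vertex $v_U$ whose out-neighborhood is the $r$-set
$R_U$ defined below.
\begin{enumerate}
\item If $|U|\ge r$, pick distinct $\varphi_1,\ldots,\varphi_r\in U$ and put
\[
R_U=\{v_{U\setminus\{\varphi_1\}},\ldots,v_{U\setminus\{\varphi_r\}}\}.
\]
\item If $|U|<r$, then the tuple $(\varphi(x))_{\varphi\in U}$ takes at most
$2^{r^2}$ values as $x$ ranges over $X$. Hence there is an $r$-set
$S_U\subseteq X$ on which every $\varphi\in U$ is constant. Add a copy $G_U$ of
$G_t$ whose exit is $S_U$ and whose other vertices are new, and let $R_U$ be
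the entrance of $G_U$.
\end{enumerate}
The entrance of $G_{t+1}$ is $R=R_\Omega$, and its exit is $S$. Since
$|\Omega|\ge r$, the entrance consists of vertices of the form $v_U$.

The out-degrees are as required. Also, $G_{t+1}$ is acyclic: an arc leaving
$v_U$ either decreases $|U|$ or enters $G_U$, and a walk can leave the acyclic
digraph $G_U$ only by passing from $X$ to $S$, where it stops.

\subsection{Forcing the next class}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We use induction on $t$. For $t=0$, any $k$ vertices of $V(H)\cap R$ will do.
Assume the assertion for $G_t$, and let $H\subseteq G_{t+1}$
satisfy~\eqref{eq:hyp}. Define $\varphi\in\Omega$ by $\varphi(x)=N_H^+(x)$ for
$x\in X\cap V(H)$ and $\varphi(x)=\emptyset$ for $x\in X\setminus V(H)$. Choose
a smallest set $U\subseteq\Omega$ such that
\[
\varphi\in U\qquad\text{and}\qquad |V(H)\cap R_U|\ge k.
\]
This is possible because $\Omega$ has both properties.

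Suppose that $|U|\ge r$. As $k\ge2$, the digraph $H$ contains two of the
vertices $v_{U\setminus\{\varphi_i\}}$, and hence one with
$\varphi_i\ne\varphi$. This vertex has at least $k$ out-neighbors in $H$, all
in $R_{U\setminus\{\varphi_i\}}$. So $U\setminus\{\varphi_i\}$ also has both
properties, contrary to the choice of $U$.

Therefore $|U|<r$. No arc leaves $G_U$ except from $S_U$, so $H\cap G_U$
satisfies~\eqref{eq:hyp} with entrance $R_U$ and exit $S_U$. By induction, it
contains a copy of $J_{k,t}$ with last class $A_t\subseteq S_U$. Since
$\varphi\in U$ is constant on $S_U$, all vertices of $A_t$ have the same
out-neighborhood in $H$. This set has at least $k$ elements and lies in $S$,
which is disjoint from $G_U$. Any $k$ of its elements extend the copy to a copy
of $J_{k,t+1}$ with last class in $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Shift a height function $h$ of $F$ so that its values lie in $\{0,\ldots,t\}$
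for some $t\ge1$, and let $k=\max\{2,|h^{-1}(0)|,\ldots,|h^{-1}(t)|\}$.
Mapping each $h^{-1}(i)$ injectively into $A_i$ embeds $F$ in $J_{k,t}$.

Given $r\ge k$, form $D$ from $G_t$ by adding all arcs from $S$ to $R$. Every
out-degree in $D$ is $r$. Since $t\ge1$, the vertices of $R$ have the form
$v_U$, so they neither lie in $S$ nor send an arc to $S$. Thus $D$ is an
oriented graph.

Let $H\subseteq D$ have minimum out-degree at least $k$. Then $H$ has a
directed cycle, which must use an added arc because $G_t$ is acyclic. So $H$
contains a vertex of $S$, and with it at least $k$ vertices of $R$. Hence
$H\cap G_t$ satisfies~\eqref{eq:hyp}, and by Lemma~\ref{lem:main} it contains
$J_{k,t}$, and therefore $F$. As $r$ is arbitrarily large, $r_F(k)$ does not
exist.
\end{proof}

\section{Proof of Theorem~\ref{thm:order}}\label{sec:order}

For the upper bound, put $q=r2^{r^2}$ and $m=2^{2^{rq}}$. In each step of the
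construction, $|X|=q$ and $\Omega$ has $m$ subsets. Each subset $U$ contributes
$v_U$ and at most $|V(G_t)|-r$ further vertices. Since $r+q\le rq$ and
$r\le|V(G_t)|$, we have
\[
|V(G_{t+1})|\le r+q+m|V(G_t)|\le(q+m)|V(G_t)|.
\]
The digraph $D$ constructed for $J_{k,t}$ has the same vertices as $G_t$, so
its order is at most $r(q+m)^t$. Thus we may take $C_r=r(q+m)$.

For the lower bound, let $D$ have $n$ vertices, all of out-degree $r$, and
suppose that each of its subdigraphs of minimum out-degree at least $k$
contains $J_{k,t}$. Put $p=\binom rk$. Consider the sequences
$(B_0,\ldots,B_t)$ of disjoint vertex sets such that $|B_0|=1$,
$|B_1|=\cdots=|B_t|=k$, and $D$ has all arcs from $B_i$ to $B_{i+1}$ for each
$i<t$. There are at most $np^t$ of them, because $B_{i+1}$ is a $k$-subset of
the out-neighborhood of any one vertex of $B_i$.

Let each vertex keep $k$ of its out-arcs, chosen uniformly and independently of
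the other vertices. A given sequence keeps all its arcs between consecutive
sets exactly when each of the $1+k(t-1)$ vertices of
$B_0\cup\cdots\cup B_{t-1}$ makes one prescribed choice. This has probability
$p^{-1-k(t-1)}$. Every outcome contains $J_{k,t}$, so in every outcome some
sequence keeps all these arcs. The union bound now gives
\[
1\le np^t\cdot p^{-1-k(t-1)}=np^{-(k-1)(t-1)},
\]
which is the required inequality.
\qed

\end{document}
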